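\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[Rings of polynomial laws]{The Nullstellensatz and topological Noetherianity for rings of polynomial laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Danelon and Draisma asked whether the ring $R[M]$ of polynomial laws on a finitely generated module has a Noetherian spectrum when $R$ does, and whether it satisfies the Nullstellensatz. We show that both answers are negative and that, for Noetherian $R$, they are governed by the dimension. The Nullstellensatz holds for all modules if and only if $\dim R\leq 1$. The spectrum is Noetherian for all modules if $\dim R\leq 1$ or if $R$ is regular of dimension two. Over every Noetherian ring of dimension at least three, and over a normal domain of dimension two, there is a module for which it is not.
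\end{abstract}

\maketitle

\section{Introduction and main theorem}

\subsection{Summary}
Let $M$ be a finitely generated module over a commutative ring $R$. A polynomial law $f\colon M\to R$, in the sense of Roby \cite{roby}, is a family of maps $f_D\colon D\otimes M\to D$ that is natural in the $R$-algebra $D$. Such laws form a graded ring $R[M]$. An ideal $I$ of this ring has a zero set $\cV(I)$, which assigns to each $R$-domain $D$ the set
\[
\cV(I)(D)=\{m\in D\otimes M\mid f_D(m)=0\text{ for all }f\in I\}.
\]
These zero sets are the closed subsets of the space $\bA_M$ of Bik, Danelon and Draisma \cite{bdd}. They prove that $\bA_M$ is Noetherian whenever $\Spec R$ is. This is the starting point for their extension of Draisma's theorem on polynomial functors \cite{draisma} to base rings.

In classical algebraic geometry, a chain condition on zero sets is the same as a chain condition on radical ideals. For $R[M]$ this is left open in \cite[\S4.2]{bdd}, where two questions are posed. Is $\Spec R[M]$ Noetherian? And is $I\mapsto\cV(I)$ a bijection from radical ideals to closed subsets? The second asks whether every law that vanishes on $\cV(I)$ lies in $\rad(I)$; if so, we say that $M$ \emph{satisfies the Nullstellensatz}. Our main result answers both.

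\begin{thm}\label{thm:main}
Let $R$ be a Noetherian ring.
\begin{enumerate}
\item All finitely generated $R$-modules satisfy the Nullstellensatz if and only if $\dim R\leq 1$.
\item If $\dim R\leq 1$, or if $R$ is regular of dimension $2$, then $\Spec R[M]$ is Noetherian for every finitely generated $R$-module $M$.
\item If $\dim R\geq 3$, or if $R=\CC[t_1,t_2,t_3]/(t_1^5+t_2^5+t_3^5)$, then $\Spec R[M]$ is not Noetherian for some finitely generated $R$-module $M$.
\end{enumerate}
\end{thm}

In dimension at least three there is no hypothesis on the characteristic, the residue fields or the singularities. Since $\bA_M$ is Noetherian, the rings in (3) contain infinite strictly ascending chains of radical ideals that all have the same zero set.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} describes $R[M]$ as a ring of translation-invariant polynomials and studies changes of the base ring. Section~\ref{sec:low} contains the positive results. In dimension at most one, the fibres of $\Spec R[M]\to\Spec R$ turn out to be homeomorphic to spectra of Hopf subalgebras of polynomial rings.

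Section~\ref{sec:nagata} exhibits infinitely many elements in Nagata's ring, none of which lies in the radical of the others, and lifts them to mixed characteristic. In Section~\ref{sec:modules} we realise Nagata's ring as the degree-zero part of a ring of polynomial laws over a graded base of dimension two or three. Section~\ref{sec:proof} transports the three-dimensional example to an arbitrary Noetherian ring along a system of parameters.

\subsection{An application}
Let $P$ be a polynomial functor of finite degree from finitely generated free $R$-modules to finitely generated $R$-modules. For $f\in R[P(V)]$, the law $(\varphi,q)\mapsto f(P(\varphi)q)$ on $\Hom(U,V)\oplus P(U)$ is a polynomial in the matrix entries of $\varphi$ with coefficients in $R[P(U)]$. A \emph{radical ideal of $R[P]$} is a family of radical ideals $I(U)\subseteq R[P(U)]$ such that these coefficients lie in $I(U)$ whenever $f\in I(V)$.

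The zero sets $\cV(I(U))$ then form a closed subset of $\bA_P$ in the sense of \cite{bdd}. By \cite[Theorem 2]{bdd}, descending chains of such subsets stabilise if $\Spec R$ is Noetherian. For regular rings we can say exactly when the ideals stabilise as well.

\begin{cor}\label{cor:functors}
Let $R$ be a regular Noetherian ring. The radical ideals of $R[P]$ satisfy the ascending chain condition for every $P$ as above if and only if $\dim R\leq 2$. They also do so over any Noetherian ring of dimension at most $1$.
\end{cor}

Thus the chain condition holds over $\ZZ$ and $\ZZ[x]$, but not over $\ZZ[x,y]$.

\subsection{Further relations to the literature}
That $R[M]$ need not be a Noetherian ring was known. There is an Artinian example in \cite{bdd}, and Roberts' counterexample to Hilbert's fourteenth problem \cite{roberts} is a ring $R[M]$ with $R$ a polynomial ring in three variables. The geometry of the latter is studied by Dufresne and Kraft \cite{dk}. A non-Noetherian spectrum is a stronger failure; the spectrum in the example of \cite{bdd} is a point.

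The ring of Section~\ref{sec:nagata} is due to Nagata \cite{nagata}. Its nine-point version and its description by divisors on a blow-up come from Steinberg \cite{steinberg} and Mukai \cite{mukai}, and Totaro \cite{totaro} uses elliptic fibrations to treat finite fields. We claim no novelty for the geometry in that section. Condition $(*)$ in Section~\ref{sec:modules} says that a torsor under a vector group has only constant functions, a phenomenon familiar from anti-affine groups \cite{brion}.

Our results fall short of the central open problem mentioned in \cite{bdd}: we say nothing about finite generation of ideals in $R[P]$ over a field of characteristic zero. In positive characteristic it fails, by work of Ganapathy \cite{ganapathy}. We also leave the following undecided.

\begin{que}
For which singular Noetherian rings $R$ of dimension two is $\Spec R[M]$ Noetherian for all finitely generated $M$?
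\end{que}

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial laws as invariants}
From now on, base rings are Noetherian and modules are finitely generated. The next lemma is a variant of a description in \cite[\S3.2]{bdd}.

\begin{lm}\label{lm:inv}
Let $M$ be the quotient of $R^n$ by the span of $\nu_1,\ldots,\nu_r$, and write $R[u]=R[u_1,\ldots,u_n]$. Then
\[
R[M]=\{f\in R[u]\mid f(u+z\nu_i)=f(u)\text{ in }R[u,z]\text{ for }i=1,\ldots,r\}.
\]
\end{lm}
\begin{proof}
A law on $R^n$ is a polynomial. For each $R$-algebra $D$, the map $D^n\to D\otimes M$ is onto, and its kernel is the $D$-span of the $\nu_i$. So laws on $M$ are the polynomials that are invariant under adding any $D$-multiple of any $\nu_i$, for all $D$. The universal case is $D=R[u,z]$.
\end{proof}

For an $R$-algebra $S$ we abbreviate $S[S\otimes M]$ to $S[M]$. Applying $R\to S$ to coefficients gives a homomorphism $R[M]\to S[M]$. The lemma presents $R[M]$ as a kernel, so $S[M]=S\otimes R[M]$ if $S$ is flat.

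\begin{lm}\label{lm:surj}
If $\Spec R[u]\to\Spec R[M]$ is surjective, then $\Spec R[M]$ is Noetherian and $M$ satisfies the Nullstellensatz. This is the case if $M$ is projective.
\end{lm}
\begin{proof}
A continuous image of a Noetherian space is Noetherian. If $f\notin\rad(I)$, choose a prime of $R[M]$ that contains $I$ but not $f$, and a prime $\fq$ of $R[u]$ above it. For $D=R[u]/\fq$, the class of $u$ is a point of $\cV(I)(D)$ where $f$ is nonzero. If $M$ is projective, a section of $R^n\to M$ gives a retraction $R[u]\to R[M]$.
\end{proof}

\subsection{Changing the base ring}
Call $R$ \emph{tame} if $\Spec R[M]$ is Noetherian for all $M$.

\begin{lm}\label{lm:tame}
Localisations of a tame ring, and finite \'etale algebras over a tame ring, are tame.
\end{lm}
\begin{proof}
Every module over a localisation $S$ of $R$ has the form $S\otimes M$, and $S[M]$ is a localisation of $R[M]$.

Now let $S$ be finite \'etale over $R$, and let $N$ be an $S$-module. Then $S[S\otimes_RN]=S\otimes_RR[N]$ is a finitely generated $R[N]$-algebra. Finitely generated algebras over a ring with Noetherian spectrum have Noetherian spectrum \cite{op}. The multiplication $S\otimes_RS\to S$ is the projection onto a direct factor, so $N$ is a direct summand of $S\otimes_RN$. Hence the ring of laws on the $S$-module $N$ is a quotient of $S[S\otimes_RN]$.
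\end{proof}

The following two lemmas allow us to test radical membership over a regular local ring.

\begin{lm}\label{lm:cohen}
Let $\fp\subseteq R$ be a prime of height $d\geq1$. There exist a complete local domain $S$, a homomorphism $R\to S$ under which the maximal ideal contracts to $\fp$, a complete regular local subring $S_0\subseteq S$, and elements $t_1,\ldots,t_d\in\fp$ with the following properties. The ring $S$ is finite over $S_0$ with the same residue field, and the images of the $t_i$ form a regular system of parameters of $S_0$.
\end{lm}
\begin{proof}
Let $S$ be a $d$-dimensional quotient of the completion of $R_\fp$ by a minimal prime. Its maximal ideal is $\fp S$, so by prime avoidance it has a system of parameters $t_1,\ldots,t_d$ coming from $\fp$. If $S$ has mixed characteristic $p$, we choose $t_1=p$. By Cohen's structure theorem \cite[Theorem 29.4 and its proof]{matsumura}, we can take $S_0=k[[t_1,\ldots,t_d]]$ for a coefficient field $k$ in equal characteristic, and $S_0=W[[t_2,\ldots,t_d]]$ for a coefficient ring $W$ otherwise.
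\end{proof}

\begin{lm}\label{lm:descent}
Let $S_0\subseteq S$ be a finite extension of domains with $S_0$ normal, let $M$ be an $S_0$-module, and let $I$ be an ideal of $S_0[M]$. Then
\[
\rad(I\cdot S[M])\cap S_0[M]=\rad(I).
\]
\end{lm}
\begin{proof}
By lying over, it is enough to show that $S[M]$ is integral over $S_0[M]$. Let $K_0\subseteq K$ be the fraction fields. For $f\in S[M]$, consider the characteristic polynomial of multiplication by $f$ on the free $K_0[u]$-module $K[u]$. Since $f$ is integral over the normal domain $S_0[u]$, its coefficients lie in $S_0[u]$. Its formation commutes with the substitutions $u\mapsto u+z\nu_i$, which fix $f$. So its coefficients lie in $S_0[M]$.
\end{proof}

\section{Base rings of small dimension}\label{sec:low}

\subsection{Dimension at most one}

\begin{prop}\label{prop:dimone}
If $\dim R\leq1$, then $\Spec R[u]\to\Spec R[M]$ is surjective for every presentation of an $R$-module $M$.
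\end{prop}
\begin{proof}
Let $\fq$ be a prime of $R[M]$. After localising at $\fq\cap R$, we may assume that $R$ is local with residue field $k$ and that $\fq$ contains its maximal ideal $\fm$. Let $H$ be the image of $R[M]$ in $k[u]$.

We first show that $\fq$ contains the kernel of $R[M]\to H$. Choose $t\in\fm$ with $\rad(t)=\fm$, and $c\geq1$ such that $t^c$ and $t^{c+1}$ have the same annihilator in $R$. If $f$ lies in the kernel, then $f^N=t^{c+1}g$ for some $N$ and some $g\in R[u]$. The polynomials $g(u+z\nu_i)-g(u)$ are killed by $t^{c+1}$, and hence by $t^c$. So $t^cg\in R[M]$ and $f^N\in tR[M]\subseteq\fq$. Thus $\fq$ comes from a prime of $H$.

Next, let $f\in R[M]$ and expand $f(u+u')=\sum_\kappa f_\kappa(u)(u')^\kappa$ in a second set of variables. Translations commute, so each $f_\kappa$ lies in $R[M]$. Hence the comultiplication $\Delta$ of the vector group $\Spec k[u]$ maps $H$ into $H\otimes k[u]$. By cocommutativity,
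\[
\Delta(H)\subseteq(H\otimes k[u])\cap(k[u]\otimes H)=H\otimes H.
\]
Being graded, $H$ is also stable under $u\mapsto-u$, so it is a Hopf subalgebra. A commutative Hopf algebra over a field is faithfully flat over each Hopf subalgebra \cite[\S14.1]{waterhouse}. Therefore our prime of $H$ lifts to $k[u]$.
\end{proof}

\subsection{Regular rings of dimension two}

\begin{prop}\label{prop:regular}
If $R$ is regular and $\dim R\leq2$, then $M^{**}$ is projective, and $M\to M^{**}$ induces an isomorphism $R[M^{**}]\to R[M]$.
\end{prop}
\begin{proof}
We may assume that $R$ is a domain and not a field. The kernel of a map between finitely generated free modules is projective, because $R$ has global dimension at most two. This applies to $M^{**}$ and, by Lemma~\ref{lm:inv}, to every graded piece of $R[M]$ and $R[M^{**}]$. A map of projective modules over a normal domain is an isomorphism if it is one at all primes of height one.

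So suppose that $R$ is a discrete valuation ring. Then $M^{**}$ is the quotient of $M$ by its torsion. For $r\neq0$, a polynomial is invariant under $u\mapsto u+zr\nu$ if and only if it is invariant under $u\mapsto u+z\nu$, as one sees over the fraction field. Hence dividing out the torsion does not change the laws.
\end{proof}

\section{Nagata's ring}\label{sec:nagata}

\subsection{Nine points}
Call nine distinct points of $\PP^2(k)$ \emph{good} if they are the base points of a pencil of cubics whose members over $\overline k$ are all integral. Non-integral cubics form a closed subset of dimension $7$ in $\PP^9$, and two general cubics meet in nine distinct points. So good points exist over the algebraic closure of each prime field, and hence over a finite extension of that prime field. They remain good under field extension.

Let $Y$ be the blow-up of $\PP^2_{\overline k}$ at nine good points. Write $L$ for the class of a line, $E_1,\ldots,E_9$ for the exceptional curves, and $F=3L-\sum_jE_j=-K_Y$. For $n\geq1$ set
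\[
D_n=E_1+n(E_2-E_3)+n^2F.
\]
These classes are distinct, and $D_n^2=-1$ and $D_n\cdot F=1$.

\begin{lm}\label{lm:curves}
We have $h^0(Y,D_n)=1$. For $m\neq n$ and $N\geq1$, the class $ND_n-D_m$ is not effective.
\end{lm}
\begin{proof}
Any two members of the pencil meet transversally. So the pencil defines a morphism $Y\to\PP^1$ whose fibres are the strict transforms of its members. They are integral curves of class $F$.

Riemann--Roch gives $\chi(D_n)=1$, and $K_Y-D_n$ is not effective because its degree on $F$ is $-1$. So $D_n$ is effective. Since $D_n\cdot F=1$, we can write $D_n=\Gamma_n+rF$ with $\Gamma_n$ a section and $r\geq0$. Adjunction gives $\Gamma_n^2=-1$, and then $D_n^2=-1$ forces $r=0$.

An integral curve of negative self-intersection is rigid: the only effective divisor of class $ND_n$ is $N\Gamma_n$. This divisor does not contain $\Gamma_m$.
\end{proof}

\subsection{An infinite family of elements}\label{ssec:family}
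Fix a local Noetherian domain $A$ with residue field $k_1$, and vectors $p_1,\ldots,p_9\in A^3$ whose reductions represent good points. Take variables $x=(x_1,\ldots,x_9)$ and $y=(y_1,\ldots,y_9)$, and put
\[
w=(w_1,w_2,w_3)=\sum_{j=1}^9\frac{y_j}{x_j}\,p_j,\qquad
C_A=A[x,y]\cap A[x^{\pm1}][w].
\]
For a field $k\supseteq k_1$ define $C_k$ in the same way. There is a reduction map $C_A\to C_k$.

\begin{prop}\label{prop:nagata}
There are $f_1,f_2,\ldots\in C_A$ such that, for every field $k\supseteq k_1$ and every $n$, we have $f_n\notin\rad(f_m\mid m\neq n)$ in $C_k$.
\end{prop}
\begin{proof}
Grade by $\ZZ\times\ZZ^9$, with $\deg x_j=(0,\varepsilon_j)$ and $\deg y_j=(1,\varepsilon_j)$. The ring $C_k$ is graded. A nonzero element of $k[x^{\pm1}][w]$ of degree $(d,e)$ is $x^e\Phi(w)$ for a ternary form $\Phi$ of degree $d$.

Any eight of the $p_j$ span $k^3$, since they lie on an integral cubic. So the entries of $w-(y_j/x_j)p_j$ are algebraically independent, and $\Phi(w)$ has a pole of order exactly $d-\mult_{p_j}\Phi$ along $x_j=0$. Therefore
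\[
x^e\Phi(w)\in C_k\iff\mult_{p_j}\Phi\geq d-e_j\text{ for all }j.
\]
In particular, the additive map $(d,e)\mapsto dL-\sum_j(d-e_j)E_j$ sends the degree of each nonzero homogeneous element of $C_k$ to an effective class.

Fix $n$ and write $D_n=dL-\sum_j\mu_jE_j$. Then $d=3n^2$ and $0\leq\mu_j\leq d$. The equations $D_n^2=-1$ and $D_n\cdot F=1$ give
\[
\sum_j\binom{\mu_j+1}{2}=\binom{d+2}{2}-1.
\]
On forms $\Phi$ of degree $d$ over $A$, impose for each $j$ that $\Phi(zp_j+w')$ has degree at most $d-\mu_j$ in $z$, where $w'$ is a vector of variables. As $p_j$ is part of a basis of $A^3$, this amounts to $\binom{\mu_j+1}{2}$ linear equations. The whole system has one more unknown than it has equations, and over $k_1$ its solution space is one-dimensional by Lemma~\ref{lm:curves}. So its matrix is surjective over $k_1$, and hence over $A$. It follows that there is a solution $\Phi_n$ over $A$ with nonzero reduction. Set
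\[
f_n=\Phi_n(w)\prod_jx_j^{d-\mu_j}\in C_A.
\]
The image of $f_n$ in $C_k$ is nonzero and homogeneous, and its degree is sent to $D_n$.

Suppose that $f_n^N=\sum_{m\neq n}q_mf_m$ in $C_k$. Taking homogeneous components, we find that $ND_n-D_m$ is effective for some $m\neq n$. This contradicts Lemma~\ref{lm:curves}.
\end{proof}

\section{Nagata's ring as a quotient of a ring of polynomial laws}\label{sec:modules}

\subsection{The modules}\label{ssec:modules}
Keep the notation of \S\ref{ssec:family}. The kernel of the surjection $A^9\to A^3$, $g\mapsto\sum_jg_jp_j$, is free. Choose a basis $g^{(1)},\ldots,g^{(6)}$ of it.

Let $R$ be an $A$-algebra that is a domain, let $a,b$ be a regular sequence in $R$, and let $h_1,\ldots,h_6\in R$. Put
\[
c=\sum_{i=1}^6h_ig^{(i)}\in R^9,\qquad
\xi_i=\frac{h_i}{ab},\qquad
M=\bigoplus_{j=1}^9R^3/R(a,b,c_j).
\]
Write $\alpha_j,\beta_j,\gamma_j$ for the coordinates on the $j$-th copy of $R^3$, and set
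\[
x_j=a\beta_j-b\alpha_j,\qquad
y_j=\gamma_j-\frac{c_j}{a}\alpha_j,\qquad
\tilde y_j=\gamma_j-\frac{c_j}{b}\beta_j=y_j-\frac{c_j}{ab}x_j.
\]

\begin{lm}\label{lm:charts}
We have $R[M]=R[1/a][x,y]\cap R[1/b][x,\tilde y]$. Moreover, $f\mapsto f(x,y)$ is a homomorphism $C_A\to R[M]$.
\end{lm}
\begin{proof}
Over $R[1/a]$, the functions $\alpha,x,y$ are coordinates. The $j$-th translation of Lemma~\ref{lm:inv} adds $za$ to $\alpha_j$ and fixes the other coordinates. So the invariants over $R[1/a]$ are $R[1/a][x,y]$. Likewise, those over $R[1/b]$ are $R[1/b][x,\tilde y]$. The first claim follows because $R[1/a]\cap R[1/b]=R$.

Since $\sum_jc_jp_j=0$, the vector $w$ is unchanged when $y$ is replaced by $\tilde y$. So $f(x,y)=f(x,\tilde y)$ for $f\in C_A$.
\end{proof}

\subsection{Graded base rings}
Now let the base be a graded domain $B=\bigoplus_{e\geq0}B_e$, where $B_0=k$ is a field containing $k_1$ and $A$ acts through $k_1$. Suppose that $a,b,h_i$ are homogeneous and that $\deg h_i=\deg(ab)$. Give $x_j$ and $y_j$ degree zero. Then $\tilde y_j$ has degree zero too, and Lemma~\ref{lm:charts} makes $B[M]$ a $\ZZ$-graded ring. This grading is different from the grading by the degree of a law. Consider the following condition on polynomials in $s=(s_1,\ldots,s_6)$:
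\begin{equation}\tag{$*$}
\text{if }Q(s)\in B[1/a]_0[s]\text{ and }Q(s+\xi)\in B[1/b]_0[s],\text{ then }Q\in k.
\end{equation}

\begin{lm}\label{lm:degreezero}
The ring $B[M]$ vanishes in negative degrees. If $(*)$ holds, then its degree-zero part is $C_k$.
\end{lm}
\begin{proof}
Choose linear forms $s_1,\ldots,s_6$ over $k$ in the quotients $y_j/x_j$ such that $s_i$ takes the value $\delta_{il}$ on $g^{(l)}$. Together with $w_1,w_2,w_3$ they form a basis of the linear forms. Replacing $y$ by $\tilde y$ fixes $w$ and turns $s$ into $\tilde s=s-\xi$.

Expand a nonzero $f\in B[M]$ of degree $\mu$ as
\[
f=\sum_{e,\kappa}x^ew^\kappa Q_{e,\kappa}(s)=\sum_{e,\kappa}x^ew^\kappa Q_{e,\kappa}(\tilde s+\xi).
\]
By Lemma~\ref{lm:charts}, $Q_{e,\kappa}(s)$ has coefficients in $B[1/a]_\mu$, and $Q_{e,\kappa}(s+\xi)$ has coefficients in $B[1/b]_\mu$. These two polynomials have the same part of top degree in $s$. That part therefore has coefficients in $B_\mu$, and so $\mu\geq0$.

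If $\mu=0$ and $(*)$ holds, then $f\in k[x^{\pm1}][w]$. Since $f$ is a polynomial in $x,y$, it lies in $C_k$. The reverse inclusion follows as in Lemma~\ref{lm:charts}.
\end{proof}

As in this proof, the top-degree part of any $Q$ satisfying the hypotheses of $(*)$ lies in $k[s]$. So to verify $(*)$ we only need to rule out that $Q$ has positive degree.

\begin{lm}\label{lm:quintic}
Condition $(*)$ holds for $B=\CC[t_1,t_2,t_3]/(t_1^5+t_2^5+t_3^5)$, with $a=t_1^3$, $b=t_2^3$, and $\xi_1,\ldots,\xi_6$ the fractions $t_3^{i+j}/(t_1^it_2^j)$ for $i,j\geq1$ and $i+j\leq4$.
\end{lm}
\begin{proof}
The domain $B$ is free over $\CC[t_1,t_2]$ with basis $1,t_3,\ldots,t_3^4$. So $a,b$ is a regular sequence, and the $\xi_l$ are $\CC$-linearly independent modulo $B[1/a]+B[1/b]$. Suppose that $Q=Q_e+Q_{e-1}+\cdots$ satisfies the hypotheses of $(*)$ and has degree $e\geq1$. The part of degree $e-1$ of $Q(s+\xi)$ is
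\[
Q_{e-1}+\sum_l\xi_l\,\frac{\partial Q_e}{\partial s_l}.
\]
Hence the coefficients of the sum lie in $B[1/a]+B[1/b]$. All partial derivatives of $Q_e\in\CC[s]$ then vanish, which is impossible.
\end{proof}

In our main example the $\xi_i$ are nontrivial at six different points of the plane. This lets us treat them one at a time, without dividing by integers.

\begin{lm}\label{lm:plane}
Let $k$ have any characteristic, let $\lambda_1,\ldots,\lambda_6\in k$ be distinct, and put $\ell_i=t_2-\lambda_it_1$. Condition $(*)$ holds for $B=k[t_1,t_2,t_3]$ with
\begin{equation}\label{eq:data}
a=\ell_1\cdots\ell_6,\qquad b=t_3,\qquad h_i=t_1^2\prod_{l\neq i}\ell_l.
\end{equation}
\end{lm}
\begin{proof}
Here $\xi_i=t_1^2/(\ell_it_3)$. Suppose that $Q$ satisfies the hypotheses of $(*)$ and has positive degree. Choose a monomial $s^\kappa$ in its top-degree part and an index $i$ with $m:=\kappa_i\geq1$.

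Put $\sigma=\ell_i/t_1$, $\tau=t_3/t_1$ and $O=k[[\sigma,\tau]]$. For $l\neq i$, the element $\ell_l/t_1=\sigma+\lambda_i-\lambda_l$ is a unit of $O$. Hence
\[
B[1/a]_0\subseteq O[1/\sigma],\qquad B[1/b]_0\subseteq O[1/\tau],\qquad \xi_i=\frac1{\sigma\tau},
\]
and $\xi_l\in O[1/\tau]$ for $l\neq i$. Undoing the translations by the latter elements, we see that $Q$ has coefficients in $O[1/\tau]$ after translating $s_i$ alone by $\xi_i$.

Let $q(s_i)$ be the coefficient of $\prod_{l\neq i}s_l^{\kappa_l}$ in $Q$. It has the form $\sum_{j=0}^mq_js_i^j$, with $q_j\in O[1/\sigma]$ and $q_m\in k^\times$. By the preceding paragraph,
\[
q(\xi_i)=\sum_{j=0}^mq_j\,\sigma^{-j}\tau^{-j}\in O[1/\tau].
\]
Only the term with $j=m$ involves $\tau^{-m}$. So the coefficient of $\sigma^{-m}\tau^{-m}$ is $q_m\neq0$. But no element of $O[1/\tau]$ involves a negative power of $\sigma$.
\end{proof}

\subsection{Regular local base rings}\label{ssec:local}
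Assume that $k_1$ has at least six elements, and choose $\lambda_1,\ldots,\lambda_6\in A$ with distinct residues. Over $\Lambda=A[t_1,t_2,t_3]$, the formulas \eqref{eq:data} define a regular sequence $a,b$ and a module $M$. By Lemma~\ref{lm:charts}, the $f_n$ of Proposition~\ref{prop:nagata} give elements of $\Lambda[M]$, and hence of $S[M]$ for every $\Lambda$-algebra $S$.

\begin{prop}\label{prop:local}
Let $S_0$ be a regular local $\Lambda$-algebra such that $A\to S_0$ is local and $t_1,t_2,t_3$ is a regular system of parameters. Then $f_n\notin\rad(f_m\mid m\neq n)$ in $S_0[M]$ for all $n$.
\end{prop}
\begin{proof}
Let $k\supseteq k_1$ be the residue field of $S_0$, and let $K$ be its fraction field. The associated graded ring of $S_0$ is $B=k[t_1,t_2,t_3]$. Let $v$ be the order valuation on $K$, and extend it to $K[x,y]$ by taking the minimum over the coefficients.

We have $v(ab)=7\leq v(c_j)$. So we get the same extension if we use the coordinates $x,\tilde y$. Moreover, the initial form of $\tilde y_j$ is the element $\tilde y_j$ defined over $B$. Initial forms of elements of $S_0[1/a]$ lie in $B[1/a]$, and similarly for $b$.

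Applying Lemma~\ref{lm:charts} over $S_0$ and over $B$, we find that the initial form of a nonzero $f\in S_0[M]$ is a nonzero element of $B[M]$ of degree $v(f)$. By Lemma~\ref{lm:degreezero}, $v(f)\geq0$. Reduction modulo the elements of positive value is therefore a ring homomorphism from $S_0[M]$ to the degree-zero part of $B[M]$. By Lemmas~\ref{lm:degreezero} and~\ref{lm:plane}, that part is $C_k$. The homomorphism sends each $f_n$ to its image under $C_A\to C_k$, so Proposition~\ref{prop:nagata} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The positive statements}
Proposition~\ref{prop:dimone} and Lemma~\ref{lm:surj} show that, if $\dim R\leq1$, every module satisfies the Nullstellensatz and $R$ is tame. Proposition~\ref{prop:regular} and Lemma~\ref{lm:surj} show that regular rings of dimension two are tame. This proves (2) and one direction of (1).

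\subsection{Failure of the Nullstellensatz}
Let $\dim R\geq2$, and apply Lemma~\ref{lm:cohen} to a prime of height two. Take
\[
M=R^2/R(t_2,-t_1),\qquad \ell=t_1u_1+t_2u_2\in R[M],\qquad I=(t_1,t_2)R[M].
\]
If $\cV(I)(D)$ is nonempty, then $t_1=t_2=0$ in $D$. So $\ell$ vanishes on $\cV(I)$.

The presentation of $M$ is also defined over $S_0$. Over the fraction field of $S_0$, the invariant forms of degree $e$ are the multiples $c\ell^e$. If such a form has coefficients in $S_0$, then $ct_1^e,ct_2^e\in S_0$, and so $c\in S_0$. Hence the ring of laws over $S_0$ is the polynomial ring $S_0[\ell]$, in which $\ell\notin\rad(t_1,t_2)$. By Lemma~\ref{lm:descent} the same is true in $S[M]$, and therefore $\ell\notin\rad(I)$. This completes (1).

\subsection{The quintic cone}
Take $A=k_1=\CC$ and nine good points. For the ring $B$ and the data of Lemma~\ref{lm:quintic}, Lemma~\ref{lm:degreezero} shows that $C_\CC$ is the quotient of $B[M]$ by its ideal of elements of positive degree. In $C_\CC$ the ideals $\rad(f_1,\ldots,f_n)$ increase strictly. So $B$ is not tame.

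\subsection{Dimension at least three}
Let $\fp\subseteq R$ be a prime of height three, and let $p\geq0$ be its residue characteristic. Put $A_0=\ZZ_{(p)}$, which is $\QQ$ if $p=0$. Choose a finite extension $k_1$ of the prime field of characteristic $p$ that has at least six elements and over which there are nine good points.

Let $\psi\in A_0[z]$ be a monic lift of the minimal polynomial of a primitive element of $k_1$, and set $A=A_0[z]/(\psi)$. This is a field or a discrete valuation ring. It has residue field $k_1$ and is finite \'etale over $A_0$. Lift the points to $A^3$, and form $\Lambda$, $M$ and the $f_n$ as in \S\ref{ssec:local}.

By Lemma~\ref{lm:tame}, it suffices to show that $R_1=R_\fp\otimes_{A_0}A$ is not tame. Each maximal ideal of $R_1$ lies over $\fp R_\fp$ and has height three. Apply Lemma~\ref{lm:cohen} to one of them, obtaining $R_1\to S\supseteq S_0$ and $t_1,t_2,t_3\in R_1$. These elements make $R_1$ a $\Lambda$-algebra.

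We check that $\Lambda\to S$ factors through $S_0$. The images of $A_0$ and of the $t_i$ lie in $S_0$. The image $\zeta$ of $z$ is a root of $\psi$ whose residue is a simple root. Since $S_0$ is complete with the same residue field, Hensel's lemma gives a root of $\psi$ in $S_0$ with that residue. It equals $\zeta$, because a simple root has at most one lift in the local ring $S$. Finally, $A\to S_0$ is local, since the maximal ideal of $A$ is generated by $p$.

If $f_{n+1}\in\rad(f_1,\ldots,f_n)$ held in $R_1[M]$, it would hold in $S[M]$, and then in $S_0[M]$ by Lemma~\ref{lm:descent}. This contradicts Proposition~\ref{prop:local}. Hence
\[
\rad(f_1)\subsetneq\rad(f_1,f_2)\subsetneq\rad(f_1,f_2,f_3)\subsetneq\cdots
\]
in $R_1[M]$. This proves (3), and with it Theorem~\ref{thm:main}. \qed

\subsection{Polynomial functors}

\begin{proof}[Proof of Corollary~\ref{cor:functors}]
If every $P(U)$ satisfies the Nullstellensatz, then a radical ideal of $R[P]$ is determined by its closed subset of $\bA_P$. The chain condition then follows from \cite[Theorem 2]{bdd}. By Theorem~\ref{thm:main}(1), this covers $\dim R\leq1$.

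Let $R$ be regular of dimension two. Taking double duals is $R$-linear on homomorphisms and respects composition. So $U\mapsto P(U)^{**}$ is a polynomial functor $P'$, and there is a natural morphism $P\to P'$. By Proposition~\ref{prop:regular}, this morphism identifies the radical ideals of $R[P]$ with those of $R[P']$, and $P'$ has projective values. By Lemma~\ref{lm:surj}, the first paragraph applies to $P'$.

If $\dim R\geq3$, the constant functor whose value is the module from Theorem~\ref{thm:main}(3) violates the chain condition.
\end{proof}

\end{document}
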